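# The zeros of the normalized symmetry breaking operator for (GLₙ₊₁, GLₙ) and the exact range of multiplicity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ditlevsen and Frahm constructed a holomorphic family of symmetry breaking operators between principal series of $\mathrm{GL}_{n+1}(\mathbb R)$ and $\mathrm{GL}_n(\mathbb R)$. They proved that its zero set has codimension two, found some zeros, and asked how close these come to all zeros. We determine the zero set for every $n$ and every local field. Over $\mathbb R$ their list is incomplete for $n\ge2$: exactly one further family is missing, and it has codimension four. We also prove that the operator is non-zero if and only if the space of all symmetry breaking operators is one-dimensional.

## 1. Introduction

Let $F$ be a local field with normalized absolute value $|\cdot|$. For a character $\omega$ of $F^\times$, let $L(s,\omega)$ be Tate's local factor, and let $\operatorname{Re}\omega$ be the real number for which $\omega|\cdot|^{-\operatorname{Re}\omega}$ is unitary.

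Let $I(\chi_1,\dots,\chi_q)$ be the smooth normalized principal series of $\mathrm{GL}_q(F)$. It consists of the smooth functions with $f(gb)=\chi(b)^{-1}\delta_B(b)^{-1/2}f(g)$ for $b$ in the upper triangular group $B$, and $\mathrm{GL}_q(F)$ acts by left translation. Put
$$\pi=I(\chi_1,\dots,\chi_{n+1}),\qquad \tau=I(\psi_1,\dots,\psi_n).$$
We interlace the parameters into one *word*
$$x=(x_1,\dots,x_{2n+1})=(\chi_1,\psi_n,\chi_2,\psi_{n-1},\dots,\psi_1,\chi_{n+1}).$$
For a word of any length set
$$\mathcal L(x)=\prod_{a<b,\ b-a\text{ odd}}L(\tfrac12,x_a/x_b).$$
There is a meromorphic family $A(x)\in\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau)$ whose kernel is a product of characters of minors (see [F], [DF] and §3). Put $\mathbf A(x)=A(x)/\mathcal L(x)$.

### Previous results

For $F=\mathbb R$, the main theorem of Ditlevsen and Frahm [DF, Theorem A] says that $\mathbf A$ is holomorphic and that its zero set has codimension at least two. They also show that $\mathbf A$ vanishes on explicit sets $\mathcal N_{i,j,k}$ and $\mathcal M_{i,j,k}$ of codimension two [DF, §7]. They leave open how close these come to the full zero set.

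The multiplicity $\dim\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau)$ is at most one for irreducible $\pi$ and $\tau$ [AGRS, SZ]. For non-archimedean $F$, Chan [C] proved that it equals one when $\pi$ and $\tau^\vee$ are standard modules. He also proved an archimedean analogue for equal rank Fourier–Jacobi models of standard principal series. Higher multiplicities are known in special families [Q, DL]. For $F=\mathbb R$, the *differential* symmetry breaking operators have been classified for generic parameters, and for all parameters when $n=2$ [DL, DKP]. A complete description of the zeros and multiplicities for spherical principal series was obtained in rank one, for $(\mathrm O(n+1,1),\mathrm O(n,1))$, by Kobayashi and Speh [KS].

### The new result

For archimedean $F$ let $\iota(t)=t$ and $\bar\iota(t)=\bar t$. Define a monoid of characters by
$$\mathcal M=\{1\}\ \ (F\text{ non-archimedean}),\qquad \mathcal M=\{\iota^d\}_{d\ge0}\ \ (F=\mathbb R),\qquad \mathcal M=\{\iota^d\bar\iota^e\}_{d,e\ge0}\ \ (F=\mathbb C).$$
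The function $L(0,\omega)$ has no zeros. Its poles are simple and occur exactly where $\omega^{-1}\in\mathcal M$. Write
$$\alpha\prec\beta\iff\beta/\alpha\in|\cdot|^{1/2}\mathcal M,\qquad\qquad \alpha\ll\beta\iff\beta/\alpha\in|\cdot|\,\mathcal M .$$
These conditions mean $L(\frac12,\alpha/\beta)=\infty$ and $L(1,\alpha/\beta)=\infty$, respectively.

For $F=\mathbb C$ we write $(h,k)$ for the character $t^h\bar t^k$, where $h-k\in\mathbb Z$. We write $h\lhd h'$ if $h'-h\in\frac12+\mathbb Z_{\ge0}$. Then $(h,k)\prec(h',k')$ means that $h\lhd h'$ and $k\lhd k'$.

**Definition.** The *forbidden words* are the following.

* **Triangles** (every $F$): $(y_1,y_2,y_3)$ with $y_1\prec y_2\prec y_3$.
* **Quadrilaterals** ($F=\mathbb C$): $(y_1,\dots,y_4)$, where $y_i=(h_i,k_i)$, with
$$h_1\lhd h_2\lhd h_3\lhd h_4,\qquad k_2\lhd k_1\lhd k_4\lhd k_3.$$
* **Pentagons** ($F=\mathbb R$): $(y_1,\dots,y_5)$ with $y_{i+1}/y_i=|\cdot|^{-1/2}\iota^{n_i}$ for integers $n_1,\dots,n_4\ge1$.

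A word $x$ *contains* $(y_1,\dots,y_\ell)$ if $y_i=x_{a_i}$ for indices $a_1,\dots,a_\ell$ of alternating parity with $a_i<a_{i+2}$. No order is imposed between $a_i$ and $a_{i+1}$. A word is *free* if it contains no forbidden word.

**Theorem.** *Let $F$ be any local field and $n\ge1$.*

1. *If $x$ is free, then $\mathbf A(x)\neq0$ and $\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau)=\mathbb C\,\mathbf A(x)$.*
2. *If $x$ contains a forbidden word of length $\ell$, then $\mathbf A(x)=0$ and $\dim\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau)\ge\ell-1\ge 2$.*

*In particular,*
$$\mathbf A(x)\ne0\iff\dim\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau)=1\iff x\text{ is free}.$$

For $F=\mathbb R$, the triangles $\chi_i\prec\psi_k\prec\chi_j$ and $\psi_j\prec\chi_k\prec\psi_i$ with $i<j$ give exactly the sets $\mathcal N_{i,j,k}$ and $\mathcal M_{i,j,k}$ of [DF]. For every $n\ge2$ the pentagons give new irreducible components of the zero set, of codimension four. The first example is
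$$\pi=I(|\cdot|^{-1},1,|\cdot|),\qquad\tau=I(\operatorname{sgn}|\cdot|^{1/2},\operatorname{sgn}|\cdot|^{-1/2}).$$
Over $\mathbb C$ the additional components have codimension three. Over non-archimedean fields there are none.

For $F=\mathbb R$, the operator $\mathbf A(x)$ corresponds to the Rankin–Selberg period on $\pi\otimes\tau^\vee$ divided by $\prod_{i,j}L(\frac12,\chi_i/\psi_j)$; see [DF, §8] and [LLSS]. So the theorem also decides when this normalized period vanishes, for every order of the inducing characters. We do not compute the exact multiplicity at the zeros, or the support of the kernel.

### Method

We attach a space of distributions to a word of any length. We then find two moves that preserve this space together with its normalized kernel: deleting the first letter, and exchanging two letters. The rest is largely combinatorial.

Several ingredients come from earlier work. Alternating between $\mathrm{GL}_{n+1}\times\mathrm{GL}_n$ and $\mathrm{GL}_n\times\mathrm{GL}_n$ is familiar from [LLSS]. Adding generic inducing data is used in [GGP] and [C]. Over $\mathbb R$, the holomorphy of $\mathbf A$, Proposition 3, identity (8) and the vanishing on triangles are in [DF]. We include short proofs of these because we need them for all fields and for words of even length.

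**Conventions.** Distributions are generalized functions, so they transform like functions under changes of coordinates. A family of distributions is holomorphic if its value on each test function is. The symbol $\doteq$ means equality up to a nowhere vanishing holomorphic factor.

## 2. Homogeneous distributions

Let $j\ge1$ and let $Z$ be open in some $F^k$. Call a distribution $u$ on $F^j\times Z$ or on $(F^j\setminus0)\times Z$ *$\omega$-homogeneous* if
$$u(tw,z)=\omega(t)|t|^{-j}u(w,z)\qquad(t\in F^\times).$$
The following lemma is a version of the classical theory in [H, §3.2].

**Lemma 1.**

(a) *There is a linear map $\operatorname{ext}_\omega$ from $\omega$-homogeneous distributions on $(F^j\setminus0)\times Z$ to distributions on $F^j\times Z$. It preserves holomorphic families, and $\operatorname{ext}_\omega u=L(0,\omega)^{-1}u$ on $\{w\neq0\}$.*

(b) *Let $\operatorname{Re}\omega>0$. For every $\rho\in C_c^\infty(F^j)$ equal to $1$ near $0$,*
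$$L(0,\omega)\operatorname{ext}_\omega u=\lim_{|r|\to\infty}(1-\rho(rw))\,u .$$
*If $u$ is a locally integrable function, then it is locally integrable on $F^j\times Z$, and this limit is $u$.*

(c) *If $u\ne0$ is $\omega$-homogeneous on $F^j\times Z$ and supported on $\{w=0\}$, then $\omega^{-1}\in\mathcal M$. If moreover $F$ is archimedean and $w_iu=0$ for all $i$, then $\omega^{-1}\notin\iota\mathcal M$.*

*Proof.* (a) Fix $\kappa\in C_c^\infty(F^j\setminus0)$ with $\kappa\ge0$ and $\int\kappa(tw)\,d^\times t=1$ for all $w\ne0$. Put
$$\langle\operatorname{ext}_\omega u,\phi\rangle=\Big\langle u,\ \frac{\kappa(w)}{L(0,\omega)}\int_{F^\times}\phi(tw,z)\,\omega(t)\,d^\times t\Big\rangle .$$
By Tate's theory [T], $\omega(t)d^\times t/L(0,\omega)$ continues to an entire family of distributions on $F$. So the test function on the right depends continuously on $\phi$ and holomorphically on $\omega$. If $\phi$ is supported in $\{w\neq0\}$, homogeneity gives
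$$\omega(t)\langle u,\kappa(w)\phi(tw,z)\rangle=\langle u,\kappa(w/t)\phi(w,z)\rangle.$$
Integrating over $t$ proves (a).

(b) It suffices to show that $\rho(rw)\operatorname{ext}_\omega u\to0$. We have
$$\kappa(w)\int\rho(rtw)\phi(tw,z)\omega(t)\,d^\times t=\omega(r)^{-1}\,\kappa(w)\int\rho(tw)\phi(tw/r,z)\omega(t)\,d^\times t .$$
Here $\omega(r)^{-1}\to0$, and the remaining factor converges in $C_c^\infty$. The assertion about local integrability follows by applying the computation in (a) to $|u|$ and $|\phi|$.

(c) Locally, $u$ is uniquely a finite sum of terms $\partial\delta(w)\otimes u_\partial(z)$. Here $\partial$ runs over monomials in the $\partial/\partial w_i$, and also in the $\partial/\partial\bar w_i$ if $F=\mathbb C$. For non-archimedean $F$ only $\partial=1$ occurs. A term with $d$ derivatives of the first kind and $e$ of the second is $\iota^{-d}\bar\iota^{-e}$-homogeneous. If $w_iu=0$ for all $i$, then only terms with $d=0$ occur. ∎

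## 3. Kernels, and deletion of the first letter

Let $x=(x_1,\dots,x_N)$ be a word of characters, where $N\ge0$. Put $m=\lfloor N/2\rfloor$ and $q=\lceil N/2\rceil$. Consider matrices $g$ over $F$ with rows $0,\dots,m$ and columns $1,\dots,q$. Define minors $\Delta_1,\dots,\Delta_N$ as follows:

* $\Delta_{2k-1}$ uses rows $0,\dots,k-1$ and columns $1,\dots,k$;
* $\Delta_{2k}$ uses rows $1,\dots,k$ and columns $1,\dots,k$.

Put $\Delta_0=1$ and $X_N=\{\Delta_N\ne0\}$. Thus $X_0$ is a point.

Let $\sigma_{2i-1}(t)$ multiply column $i$ by $t$, and let $\sigma_{2j}(t)$ multiply row $j\geq 1$ by $t$. An *addition* adds a multiple of a column to a later column, or a multiple of a row $j\ge1$ to a later row. Call a distribution $u$ *equivariant* if it is invariant under additions and
$$u(\sigma_a(t)g)=x_a(t)\,|t|^{-(N+1-a)/2}\,u(g)\qquad(1\le a\le N).\tag{1}$$
Let $\mathcal D(x)$ be the space of equivariant distributions on $X_N$.

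Additions fix every $\Delta_k$. The map $\sigma_a(t)$ multiplies $\Delta_k$ by $t$ if $k\ge a$, and fixes it otherwise. So, with $x_{N+1}=1$, the function
$$K(x)=\prod_{k=1}^N(x_k/x_{k+1})(\Delta_k)\,|\Delta_k|^{-1/2}$$
is equivariant on $\{\Delta_1\cdots\Delta_N\ne0\}$.

Suppose $N=2n+1$, so that $X_N=\mathrm{GL}_{n+1}(F)$, and let $w_0$ be the antidiagonal permutation matrix. Then $u\in\mathcal D(x)$ if and only if $u^\flat(g)=|\det g|^{(n+1)/2}u(w_0g)$ satisfies
$$u^\flat(b'gb)=(\psi\delta_{B'}^{1/2})(b')\,(\chi\delta_B^{-1/2})(b)\,u^\flat(g)$$
for all upper triangular $b'\in B'\subset\mathrm{GL}_n$ and $b\in B\subset \mathrm{GL}_{n+1}$. By Frobenius reciprocity (see [DF, §2.1]), the operators $f\mapsto\big(h\mapsto\int_{\mathrm{GL}_{n+1}/B}u^\flat(h^{-1}g)f(g)\,dg\big)$ give an isomorphism
$$\mathcal D(x)\cong\operatorname{Hom}_{\mathrm{GL}_n}(\pi,\tau).\tag{2}$$
The operator $A(x)$ is the one with kernel $K(x)^\flat$. For $F=\mathbb R$ this is the kernel of [DF].

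### Local coordinates

Let $N\geq1$. For $0\le j\le m$ put $V_j=\{g\in X_N: g_{j1}\ne0\}$ and $U_j=V_0\cup\dots\cup V_j$. Each $U_j$ is stable under additions and scalings, and $U_m=X_N$. On $V_j$ we use as coordinates the first column, the other entries of row $j$, and the Schur complement
$$z_{il}=g_{il}-g_{i1}g_{jl}/g_{j1}\qquad(i\ne j,\ l\ge2).$$

*The case $j=0$.* Let $g'$ be the transpose of the matrix with rows $(g_{i1}/g_{01},z_{i2},\dots,z_{iq})$ for $1\le i\le m$. Clearing row $0$ by column additions shows that
$$\Delta_{k+1}(g)=g_{01}\Delta_k(g').$$
Hence row $0$ and $g'$ identify $U_0$ with $F^\times\times F^{q-1}\times X_{N-1}$.

The map $\sigma_1$ acts only on the factor $F^\times$. Additions of the first column act only on $F^{q-1}$, and transitively. The other additions induce the additions on $g'$, and $\sigma_{a+1}$ induces $\sigma_a$. So, with $x'=(x_2,\dots,x_N)$, the equivariant distributions on $U_0$ are exactly
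$$x_1(g_{01})\,|g_{01}|^{-N/2}\,u'(g'),\qquad u'\in\mathcal D(x').\tag{3}$$
Restriction to $U_0$ therefore defines a map $R:\mathcal D(x)\to\mathcal D(x')$. The functions $K(x)$ and $K(x')$ are also related by (3).

*The case $j\ge1$.* Put $w=(g_{01},\dots,g_{j-1,1})$. On $V_j$, the minor $\Delta_N$ is $\pm g_{j1}$ times a minor of $(z_{il})$. So $V_j=F^j\times Z$ with first coordinate $w$, and $V_j\cap U_{j-1}=\{w\ne0\}$.

Additions of column $1$ and of row $j$ show that an equivariant distribution does not depend on the coordinates $g_{jl}$ with $l\ge2$ or $g_{i1}$ with $i>j$. The map $\sigma_1(t)\sigma_{2j}(t)^{-1}$ multiplies $w$ by $t$ and fixes $g_{j1}$ and all $z_{il}$. By (1), every equivariant distribution on $U_{j-1}$ or $U_j$ is therefore $\omega_j$-homogeneous in these coordinates, where
$$\omega_j=|\cdot|^{1/2}x_1/x_{2j}.$$

**Proposition 2.**

(a) *If $u\in\mathcal D(x)$ vanishes on $U_{j-1}$ and $x_1\not\prec x_{2j}$, then $u$ vanishes on $U_j$.*

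(b) *There is a linear map $E:\mathcal D(x')\to\mathcal D(x)$, preserving holomorphic families, such that*
$$RE=\prod_{j=1}^mL(\tfrac12,x_1/x_{2j})^{-1}\cdot\mathrm{id}.\tag{4}$$

*Proof.* Part (a) is Lemma 1(c).

For (b), let $u'\in\mathcal D(x')$ and let $u_0$ be the distribution (3). Suppose that $u_{j-1}$ has been defined on $U_{j-1}$, and that it is equivariant and holomorphic in $x_1$. Define $u_j$ on $U_j$ by
$$u_j=L(0,\omega_j)^{-1}u_{j-1}\ \text{ on }U_{j-1},\qquad u_j=\operatorname{ext}_{\omega_j}\big(u_{j-1}|_{V_j\cap U_{j-1}}\big)\ \text{ on }V_j.\tag{5}$$
By Lemma 1(a), the two definitions agree on the overlap and depend holomorphically on the parameters.

For large $\operatorname{Re}x_1$, Lemma 1(b) gives $L(0,\omega_j)u_j=\lim(1-\rho(rw))u_{j-1}$ on $U_j$, for every cutoff $\rho$. Additions and scalings act on $w$ by invertible linear maps, so they only replace $\rho$ by another cutoff. Thus $u_j$ is equivariant for large $\operatorname{Re}x_1$, and hence for all $x_1$ by analytic continuation. Put $Eu'=u_m$. ∎

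Define $\mathbf K(\emptyset)=1$ and $\mathbf K(x)=E\,\mathbf K(x')$. This is a holomorphic family of elements of $\mathcal D(x)$. Let $\Omega$ be the set of words with $\operatorname{Re}(x_a/x_b)>-\frac12$ whenever $a<b$ and $b-a$ is odd. By Lemma 1(b) and induction, $K(x)$ is locally integrable for $x\in\Omega$, and there $\mathbf K(x)=K(x)/\mathcal L(x)$.

Thus $\mathbf K(x)$ corresponds to $\mathbf A(x)$ under (2). We prove the Theorem for $\mathbf K(x)\in\mathcal D(x)$ and words of every length.

Write $x\sim y$ if some linear isomorphism $\mathcal D(x)\to\mathcal D(y)$ takes $\mathbf K(x)$ to $\mathbf K(y)$. Call $x$ *good* if $x\sim\emptyset$, that is, if $\mathbf K(x)$ is non-zero and spans $\mathcal D(x)$. If $x_1\not\prec x_{2j}$ for all $j$, then $R$ is injective by Proposition 2(a) and surjective by (4). This gives the first move.

> **Deletion rule.** If $x_1\not\prec x_{2j}$ for all $j$, then $x\sim(x_2,\dots,x_N)$.

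Call a letter *generic* if its real part is not congruent modulo $\frac12\mathbb Z$ to that of any other letter of the word. Such a letter is related to no other by $\prec$ or $\ll$. So a generic letter can always be added or deleted at the front, which reverses the parity of all other positions.

## 4. Exchanging two letters

Let $G=\mathrm{GL}_q(F)$ act on $X_N$ from the right. As a $G$-space, $X_N$ is $G$ for odd $N$ and $F^q\times G$ for even $N$. Let $\mathcal V$ be the $G$-module of distributions on $X_N$ satisfying the equivariance conditions for the *rows*. It depends only on the letters in even positions. Let $I_x$ be the principal series of $G$ with characters $x_{2i-1}|\cdot|^{(q-1-N)/2}$, $1\le i\le q$.

Sending $u$ to the map $f\mapsto\int_{G/B}u(\,\cdot\,h)f(h)\,dh$ gives an isomorphism
$$\mathcal D(x)\cong\operatorname{Hom}_G(I_x,\mathcal V).\tag{6}$$
Indeed, by the kernel theorem, every continuous $G$-map from $C_c^\infty(G)$ to $\mathcal V$ has the form $\phi\mapsto\int_G u(\,\cdot\,h)\phi(h)\,dh$ for a unique $u\in\mathcal V$. It factors through the quotient $I_x$ of $C_c^\infty(G)$ exactly when $u$ satisfies the column conditions.

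So if $x$ and $y$ have the same length and the same letters in even positions, every intertwining operator $S:I_y\to I_x$ induces a map $S^*:\mathcal D(x)\to\mathcal D(y)$.

For $a+2\le N$, let $x^s$ be the word $x$ with $x_a$ and $x_{a+2}$ exchanged. Assume for now that $a=2i-1$ is odd. Let $s_t\in G$ be the matrix $\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$ placed in positions $i,i+1$. The standard operator
$$T:I_{x^s}\to I_x,\qquad Tf(h)=L(0,x_{a+2}/x_a)^{-1}\int_Ff(hs_t)\,dt,$$
is induced from $\mathrm{GL}_2$. It continues to a holomorphic family that is nowhere zero. The representation $I(\alpha,\beta)$ of $\mathrm{GL}_2(F)$ is irreducible unless $\alpha\ll\beta$ or $\beta\ll\alpha$ [JL, §§3, 5, 6]. Hence $T$ is an isomorphism unless $x_a\ll x_{a+2}$ or $x_{a+2}\ll x_a$.

**Proposition 3.** $T^*\mathbf K(x)\doteq L(1,x_a/x_{a+2})^{-1}\,\mathbf K(x^s)$.

*Proof.* By analytic continuation we may assume that $|\operatorname{Re}x_k|<\frac14$ for all $k$ and that $\operatorname{Re}x_a<\operatorname{Re}x_{a+2}$. Then $x,x^s\in\Omega$. Provided the integrals converge absolutely, Fubini's theorem gives
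$$T^*K(x)(g)\doteq L(0,x_{a+2}/x_a)^{-1}\int_F K(x)(gs_t)\,dt .$$

The substitution $g\mapsto gs_t$ fixes $\Delta_k$ for $k<a$ and changes its sign for $k\ge a+2$. For $k=a,a+1$ it replaces $\Delta_k$ by $t\Delta_k+\Delta_k'$, where $\Delta_k'$ uses column $i+1$ in place of column $i$. The Desnanot–Jacobi identity gives
$$\Delta_a\Delta_{a+1}'-\Delta_a'\Delta_{a+1}=\pm\Delta_{a-1}\Delta_{a+2}.\tag{7}$$
Put $\alpha=|\cdot|^{1/2}x_a/x_{a+1}$ and $\beta=|\cdot|^{1/2}x_{a+1}/x_{a+2}$. An affine change of variable yields
$$\int_F\frac{\alpha(t\Delta_a+\Delta_a')\,\beta(t\Delta_{a+1}+\Delta_{a+1}')}{|t\Delta_a+\Delta_a'|\,|t\Delta_{a+1}+\Delta_{a+1}'|}\,dt=\pm\,\mathrm B(\alpha,\beta)\,\frac{(x_a/x_{a+2})(\Delta_{a-1}\Delta_{a+2})}{\beta(\Delta_a)\,\alpha(\Delta_{a+1})},$$
where $\mathrm B(\alpha,\beta)=\int_F\alpha(t)\beta(1-t)|t(1-t)|^{-1}dt$. Comparing exponents, we get
$$\int_F K(x)(gs_t)\,dt=\pm\mathrm B(\alpha,\beta)\,K(x^s)(g).$$
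The beta integral converges absolutely, since $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$ and $\operatorname{Re}\alpha\beta<1$. So the same computation with absolute values justifies the use of Fubini's theorem.

The classical formula for the beta integral, a consequence of Tate's local functional equation (see [GGPS, Ch. 2, §2]), is
$$\mathrm B(\alpha,\beta)\doteq\frac{L(0,\alpha)\,L(0,\beta)}{L(1,\alpha^{-1})\,L(1,\beta^{-1})}\cdot\frac{L(1,(\alpha\beta)^{-1})}{L(0,\alpha\beta)}=\frac{\mathcal L(x)}{\mathcal L(x^s)}\cdot\frac{L(0,x_{a+2}/x_a)}{L(1,x_a/x_{a+2})}.$$
The proposition follows. ∎

This gives the second move for odd $a$. For even $a$, first add a generic letter at the front.

> **Exchange rule.** If neither $x_a\ll x_{a+2}$ nor $x_{a+2}\ll x_a$, then $x\sim x^s$.

## 5. Forbidden words give zeros

**Lemma 4.** *Suppose that $\mathbf K$ vanishes on every word beginning with $y=(y_1,\dots,y_\ell)$. Then it vanishes on every word containing $y$.*

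*Proof.* Let $x$ contain $y$ at positions $a_1,\dots,a_\ell$. By continuity we may assume that all other letters of $x$ are generic. After adding a generic letter at the front if necessary, $a_1$ is odd. Since $a_i<a_{i+2}$, exchanges with generic letters move each $y_i$ to position $i$. ∎

**Proposition 5.** *If $x$ contains a forbidden word, then $\mathbf K(x)=0$.*

*Proof.* By Lemma 4 we may assume that $x$ begins with the forbidden word $y$.

*Triangles.* Follow the construction (5) with $u'=\mathbf K(x')$. Since $x_2\prec x_3$, formula (4) shows that $u'$ vanishes on $\{\Delta_1\ne0\}$. Since $g_{11}=g_{01}\Delta_1(g')$, the distribution $u_0$ vanishes on $U_0\cap V_1$. Hence $u_1=0$ on $V_1$. Since $x_1\prec x_2$, we also have $u_1=L(0,\omega_1)^{-1}u_0=0$ on $U_0$. So $u_1=0$, and all later $u_j$ vanish. By Lemma 4, $\mathbf K$ vanishes on every word containing a triangle.

*A multiplication identity.* Now let $F$ be archimedean, and put $x^{(k)}=(\iota x_1,\dots,\iota x_k,x_{k+1},\dots,x_N)$. Then $\Delta_kK(x)=K(x^{(k)})$, so
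$$\Delta_k\mathbf K(x)=\prod_{\substack{a\le k<b\\ b-a\text{ odd}}}\frac{L(\frac12,\iota x_a/x_b)}{L(\frac12,x_a/x_b)}\cdot\mathbf K(x^{(k)}).\tag{8}$$
The ratio $L(0,\iota\omega)/L(0,\omega)$ is holomorphic, and it vanishes when $\omega^{-1}\in\mathcal M\setminus\iota\mathcal M$. So (8) holds for all $x$.

We treat pentagons by induction on $n_1+n_2$, and quadrilaterals by induction on $h_3-h_1$. In both cases we first show that
$$\Delta_1\mathbf K(x)=\Delta_2\mathbf K(x)=0.\tag{9}$$

*Pentagons.* For $k=1,2$, passing from $x$ to $x^{(k)}$ lowers $n_k$ by one and fixes the other $n_i$. If $n_k>1$, then $\mathbf K(x^{(k)})=0$ by induction. For the remaining cases note that
$$y_{i+3}/y_i=|\cdot|^{1/2}\iota^{\,n_i+n_{i+1}+n_{i+2}-2}.\tag{10}$$
If $n_1=1$, then $x^{(1)}$ contains the triangle $y_2\prec\iota y_1\prec y_4$. If $n_2=1$, then $x^{(2)}$ contains the triangle $y_3\prec\iota y_2\prec y_5$. So (8) gives (9).

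*Quadrilaterals.* Let $k=1,2$. If $h_{k+1}-h_k>\frac12$, then $x^{(k)}$ begins with a quadrilateral with smaller $h_3-h_1$, so $\mathbf K(x^{(k)})=0$. If $h_2-h_1=\frac12$, then $x^{(1)}$ contains the triangle $y_2\prec\iota y_1\prec y_4$. If $h_3-h_2=\frac12$, then $|\cdot|^{-1/2}y_3/y_2\in\mathcal M\setminus\iota\mathcal M$, so for $k=2$ the factor with $(a,b)=(2,3)$ in (8) vanishes. Again (9) follows.

*End of the induction.* For $j=2$ we have $w=(\Delta_1,\Delta_2)$. By (9), $\mathbf K(x)$ vanishes on $U_1$ and is annihilated by both coordinates of $w$. On the other hand,
$$\omega_2^{-1}=|\cdot|^{-1/2}y_4/y_1\in\iota\mathcal M.$$
For pentagons this follows from (10), and for quadrilaterals from $h_4-h_1\ge\frac32$ and $k_1\lhd k_4$. By Lemma 1(c), $\mathbf K(x)$ vanishes on $U_2$.

If the letters following $y$ are generic, Proposition 2(a) now gives $\mathbf K(x)=0$. The general case follows by continuity. ∎

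## 6. Free words are good: the real and non-archimedean cases

Define a directed graph $\Gamma(x)$ on $\{1,\dots,N\}$ with two kinds of edges:

* a *cross edge* $b\to a$ if $a,b$ have opposite parity and $x_a\prec x_b$;
* a *parallel edge* $a\to b$ if $a<b$ have the same parity, and $x_a\ll x_b$ or $x_b\ll x_a$.

**Proposition 6.** *For every $F$, if $\Gamma(x)$ has no directed cycle, then $x$ is good.*

*Proof.* List the letters of $x$ in an order in which all edges point forward. Insert generic letters so that each $x_a$ occupies a position of the same parity as $a$, and so that the total length is $N+2r$ for some $r$. Call the resulting word $y$.

Since cross edges point forward, there is no relation $y_c\prec y_d$ with $c<d$ and $d-c$ odd. Repeated deletion gives $y\sim\emptyset$.

Each parity class of $y$ contains exactly $r$ inserted letters. Sort each class into the order given by $(z_1,\dots,z_{2r},x_1,\dots,x_N)$, where the $z_i$ are the inserted letters. Do this by exchanging neighbours in the class that are in the wrong order. Each such pair either involves a generic letter, or consists of two letters of $x$ not joined by a parallel edge. So the exchange rule applies at every step. Deleting the $z_i$ then gives $y\sim x$. ∎

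**Proposition 7.** *If $F\ne\mathbb C$ and $x$ is free, then $\Gamma(x)$ has no directed cycle.*

*Proof.* Suppose there is a cycle. Parallel edges increase the index, so the cycle contains a cross edge and has vertices of both parities. All vertices below lie on this cycle.

*Non-archimedean $F$.* Write $x_a=\omega|\cdot|^{\lambda(a)/2}$, with $\omega$ fixed and $\lambda(a)\in\mathbb Z$ congruent to $a$ modulo $2$. Cross edges lower $\lambda$ by $1$, and parallel edges change it by $\pm2$.

The vertices where $\lambda$ is maximal all have the same parity. Among the vertices of the other parity, choose $c$ with $\lambda(c)$ largest. The cycle has an edge $a\to b$ with $\lambda(a)\le\lambda(c)<\lambda(b)$. This edge is parallel, so $a<b$ and $\lambda(b)=\lambda(a)+2$. By the choice of $c$, the parity of $b$ differs from that of $c$. Hence $\lambda(c)=\lambda(a)+1$, and $x_a\prec x_c\prec x_b$ is a triangle. This is a contradiction.

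*The case $F=\mathbb R$.* For a fixed $\omega$ we can write $x_a\in\omega|\cdot|^{\lambda(a)/2}\iota^{\mathbb Z}$, with a unique *type* $\lambda(a)\in\mathbb Z/4$ congruent to $a$ modulo $2$. Put $p(a)=\operatorname{Re}x_a$. Vertices of opposite parity have different values of $p$, and
$$x_a\prec x_b\iff\lambda(b)=\lambda(a)+1\ \text{ and }\ p(a)<p(b).$$

Cut the cycle at its cross edges into *runs* $a_0<a_1<\dots<a_r$. Consecutive types in a run differ by $2$. Discarding pairs of consecutive interior vertices keeps this property and keeps the endpoints, so we may assume $r\le2$. The absence of triangles gives:

$(*)$ If $a<b$ are consecutive in a run and $\lambda(c)=\lambda(a)+1$, then $p(a)<p(c)<p(b)$ is impossible.

Define the *height* of a run to be $\max(p(a_0),p(a_1))$, or $p(a_0)$ if $r=0$. We show that the height strictly decreases from each run $(a_0,\dots,a_r)$ to the next run $(b_0,\dots)$. This is impossible on a cycle.

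We have $x_{b_0}\prec x_{a_r}$, so $p(b_0)<p(a_r)$. By $(*)$, also $p(b_1)<p(a_r)$ if $b_1$ exists. This settles the case $r\le1$.

Let $r=2$. Up to a common shift, the types are
$$\lambda(a_0)=\lambda(a_2)=0,\qquad\lambda(a_1)=2,\qquad\lambda(b_0)=3,\qquad\lambda(b_1)=1.$$
Applying $(*)$ to $a_1<a_2$ and $c=b_0$ gives $p(b_0)<p(a_1)$. Suppose the height does not decrease. Then $b_1$ exists, and $p(b_1)$ exceeds both $p(a_0)$ and $p(a_1)$. Applying $(*)$ to $b_0<b_1$ and $c=a_0$ gives $p(a_0)<p(b_0)$. Thus
$$p(a_0)<p(b_0)<p(a_1)<p(b_1)<p(a_2),$$
and the types along this chain are $0,3,2,1,0$. Each successive ratio of letters is therefore $|\cdot|^{-1/2}\iota^{k}$ with $k\ge1$. So $x$ contains a pentagon, a contradiction. ∎

Propositions 6 and 7 prove part 1 of the Theorem for $F\ne\mathbb C$.

## 7. Free words are good: the complex case

Let $F=\mathbb C$ and write $x_a=(h_a,k_a)$. Here the graph of a free word can have cycles, so we need a further step.

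An *ascent* is a pair $a<b$ of the same parity with $x_a\ll x_b$. Its *box* is the set $\{\gamma:x_a\prec\gamma\prec x_b\}$. Its *corners* are the two characters $(h_b,k_a)$ and $(h_a,k_b)$. We call letters, boxes and corners odd or even according to the parity of their indices.

**Lemma 8.**

(a) *In a quadrilateral, each of the two boxes contains a corner of the other ascent.*

(b) *In a free word, no box contains a letter or a corner of the opposite parity.*

*Proof.* (a) By definition, $y_1\prec(h_2,k_4)\prec y_3$ and $y_2\prec(h_3,k_1)\prec y_4$.

(b) A letter in a box of the opposite parity gives a triangle. Now let $(a,b)$ and $(c,d)$ be ascents of opposite parity.

Suppose $x_c\prec(h_b,k_a)\prec x_d$. Since $x_a$ and $x_b$ are not in the box of $(c,d)$, we must have $h_a\lhd h_c$ and $k_d\lhd k_b$. Then $(x_a,x_c,x_b,x_d)$ is a quadrilateral.

Suppose $x_c\prec(h_a,k_b)\prec x_d$. In the same way $k_a\lhd k_c$ and $h_d\lhd h_b$. Then $(x_c,x_a,x_d,x_b)$ is a quadrilateral. ∎

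**Proposition 9.** *For $F=\mathbb C$, every free word is good.*

*Proof.* We use induction on the number of ascents, for words of all lengths at once. If there is no ascent, every edge of $\Gamma(x)$ lowers the real part, and Proposition 6 applies.

**Step 1: an adjacent ascent.** Choose an ascent $(a,b)$ with $b-a$ minimal. Let $c$ lie between $a$ and $b$ and have the same parity. By minimality, $x_a\ll x_c$ is impossible. So is $x_c\ll x_a$, since it would imply $x_c\ll x_b$. Hence the exchange rule moves $x_a$ to position $b-2$.

These exchanges preserve the number of ascents. They also preserve freeness, because $y_i\ll y_{i+2}$ in every forbidden word. After adding a generic first letter if necessary, we may therefore assume that $a=2i-1$ is odd and
$$x_{a+2}/x_a=\iota^d\bar\iota^{\,e}\qquad\text{with } d,e\ge1.\tag{11}$$
Let $\tilde x$ be the word obtained by replacing $x_a$ and $x_{a+2}$ with the corners $\tilde x_a=\iota^dx_a$ and $\tilde x_{a+2}=\iota^{-d}x_{a+2}$.

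**Step 2: $x^s$ and $\tilde x$ are good.** The word $x^s$ is free and has one ascent fewer than $x$.

Let $c<a$ be odd. If $x_c\ll\gamma$ for one of the two new letters $\gamma$, then $x_c\ll x_{a+2}$. If this holds for both, then also $x_c\ll x_a$. Symmetrically, let $c>a+2$ be odd. If $\gamma\ll x_c$ for one new letter, then $x_a\ll x_c$. If this holds for both, then also $x_{a+2}\ll x_c$. The two new letters do not form an ascent. It follows that $\tilde x$ has fewer ascents than $x$, and that every odd box of $\tilde x$ lies in an odd box of $x$.

By Lemma 8(b) for $x$, no odd box of $\tilde x$ contains an even letter or an even corner. Every odd letter of $\tilde x$ is an odd letter or corner of $x$, so it lies in no even box. Thus $\tilde x$ contains no triangle, and by Lemma 8(a) no quadrilateral. By induction, $x^s$ and $\tilde x$ are good.

**Step 3: an exact sequence.** Let $T:I_{x^s}\to I_x$ and $T':I_x\to I_{x^s}$ be the operators of §4. Let $\bar n_t$ be the matrix $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ in positions $i,i+1$. Put $Df(h)=\partial_t^df(h\bar n_t)|_{t=0}$, where $\partial_t$ is the holomorphic derivative.

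We recall the structure of the reducible principal series of $\mathrm{GL}_2(\mathbb C)$ from [GGV, Ch. III] and [JL, §6]. If $\beta/\alpha=\iota^d\bar\iota^e$ with $d,e\geq 1$, then $I(\alpha,\beta)$ has a unique proper non-zero closed submodule. It is the image of the standard operator from $I(\beta,\alpha)$. It is also the kernel of the surjective intertwining operator $D:I(\alpha,\beta)\to I(\iota^d\alpha,\iota^{-d}\beta)$. The two standard operators compose to zero.

Since parabolic induction is exact, $TT'=0$ and the sequence
$$I_{x^s}\xrightarrow{\,T\,}I_x\xrightarrow{\,D\,}I_{\tilde x}\to0$$
is exact. By (6) we obtain the exact sequence
$$0\to\mathcal D(\tilde x)\xrightarrow{\,D^*}\mathcal D(x)\xrightarrow{\,T^*}\mathcal D(x^s).\tag{12}$$
Integration by parts on the open Bruhat cell gives $D^*u(g)=\pm\,\partial_t^du(g\bar n_t)|_{t=0}$.

**Step 4: $\mathbf K(x)\ne0$.** For affine functions $P,Q$ of $t$, the Leibniz rule gives
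$$\partial_t^d\big(P^\theta Q^{d-1-\theta}\big)=(\theta)_d\,(P'Q-PQ')^d\,P^{\theta-d}Q^{-1-\theta},\qquad(\theta)_d=\theta(\theta-1)\cdots(\theta-d+1).$$
Apply this with $P=\Delta_a+t\Delta_a'$, $Q=\Delta_{a+1}+t\Delta_{a+1}'$ and $\theta=h_a+d-h_{a+1}-\frac12$. By (7), we get $D^*K(\tilde x)=\pm(\theta)_dK(x)$ on $\{\Delta_1\cdots\Delta_N\ne0\}$.

For the moment let $x$ vary subject to (11). For a dense set of such $x$ there is no relation $\prec$ between letters of opposite parity. For these $x$, repeated use of Proposition 2(a) shows that an element of $\mathcal D(x)$ is determined by its restriction to $\{\Delta_1\cdots\Delta_N\ne0\}$. Therefore
$$D^*\mathbf K(\tilde x)=\pm C(x)\,\mathbf K(x),\qquad C(x)=(\theta)_d\,\mathcal L(x)/\mathcal L(\tilde x),\tag{13}$$
at every point of the hypersurface (11) where $C$ is holomorphic.

The function $C$ is a product over even $b$ of meromorphic functions $C_b$ of the single character $x_b/x_a=(h,k)$. We include $(\theta)_d$ in $C_{a+1}$. Poles of $C_b$ can occur only when $h,k\in\frac12+\mathbb Z$. Write $[\,\cdot\,]$ for the truth value of a condition. For $b>a+2$, the order of the pole is
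$$[h>0][k>0]+[h>d][k>e]-[h>d][k>0]-[h>0][k>e].$$
For $b<a$, it is the same expression with all inequalities reversed. For $b=a+1$, it is
$$[h>0][k>0]+[h<d][k<e]-[h>d][k>0]-[h<0][k<e]-[0<h<d].$$
In all three cases this equals $[0<h<d]\,[0<k<e]$. So a pole requires a triangle $x_a\prec x_b\prec x_{a+2}$.

Hence (13) holds at our free word $x$. Its left side is non-zero, because $\tilde x$ is good and $D^*$ is injective. So $\mathbf K(x)\ne0$.

**Step 5: $\dim\mathcal D(x)=1$.** Let $u\in\mathcal D(x)$. Since $x^s$ is good, $T^*u=c\,\mathbf K(x^s)$ for some scalar $c$. By $TT'=0$ and Proposition 3,
$$0=(T')^*T^*u\doteq c\,L(1,x_{a+2}/x_a)^{-1}\,\mathbf K(x).$$
This $L$-factor is finite by (11), so $c=0$. Thus $T^*=0$, and (12) gives $\mathcal D(x)\cong\mathcal D(\tilde x)$, which is one-dimensional. ∎

This completes the proof of part 1 of the Theorem.

## 8. The multiplicity at a zero

We now know that the zero set $\mathcal Z$ of $\mathbf K$ consists exactly of the words that are not free. Fixing the positions and the successive ratios of a forbidden word of length $\ell$ defines a closed submanifold of codimension $\ell-1$ in the parameter space. The set $\mathcal Z$ is the locally finite union of these submanifolds.

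Between letters of opposite parity in a pentagon, the only relations $\prec$ are $y_1\prec y_4$ and $y_2\prec y_5$. In a quadrilateral they are $y_1\prec y_4$ and $y_2\prec y_3$. So neither contains a triangle. Taking the remaining letters generic, we see that no open part of one of our submanifolds lies in another one of larger dimension. Therefore, if $x^0$ contains a forbidden word of length $\ell$, the germ of $\mathcal Z$ at $x^0$ has an irreducible component of codimension $\ell-1$.

We may assume that $\mu=\dim\mathcal D(x^0)$ is finite. Choose test functions $\phi_1,\dots,\phi_\mu$ such that no non-zero element of $\mathcal D(x^0)$ annihilates all of them. Put
$$\mathcal Z'=\{x:\langle\mathbf K(x),\phi_i\rangle=0\text{ for }1\le i\le\mu\}\supseteq\mathcal Z .$$
We claim that $\mathcal Z'=\mathcal Z$ near $x^0$.

If not, the curve selection lemma gives a holomorphic arc $\gamma$ in $\mathcal Z'$ with $\gamma(0)=x^0$ and $\mathbf K\circ\gamma\not\equiv0$. Let
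$$u=\lim_{z\to0}z^{-r}\mathbf K(\gamma(z))$$
be the first non-zero Taylor coefficient. Equivariance passes to the limit, so $u$ is a non-zero element of $\mathcal D(x^0)$. But $u$ annihilates every $\phi_i$, a contradiction.

So near $x^0$ the set $\mathcal Z$ is defined by $\mu$ holomorphic equations, and each of its components has codimension at most $\mu$. Hence $\mu\ge\ell-1$. Together with Proposition 5 and the isomorphism (2), this proves part 2 of the Theorem. ∎
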